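\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\kappabar}{\bar{\kappa}}
\newcommand{\xra}{\xrightarrow}
\newcommand{\h}{\operatorname{h}}

\title{A short construction of five simple $\eta$-torsion families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bobkova and Quigley that the $2$-primary stable stems contain nonzero simple $\eta$-torsion elements with trivial $\tmf$-Hurewicz image in all positive dimensions congruent to $23$, $73$, $95$, $120$ or $145$ modulo $192$. Four of the families are multiples of $\nu$, and one Toda bracket shows that they are nonzero. The fifth comes from comparing the orders of two finite groups. All five are nonzero in the cokernel of $J$.
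\end{abstract}

\maketitle

\section{Introduction}

A standard way to find infinite families in the stable homotopy groups of spheres is to map the sphere spectrum $S$ to a ring spectrum whose homotopy is understood. Adams \cite{Ada66} did this with real $K$-theory. At the prime $2$, where we work throughout, the next case is the connective spectrum of topological modular forms. Behrens, Mahowald and Quigley \cite{BMQ23}, building on \cite{BHHM20}, determined the image of the Hurewicz homomorphism $\h\colon \pi_*S \to \tmf_*$ and obtained many $192$-periodic families.

The kernel of $\h$ also contains such families. Bhattacharya, Bobkova and Quigley \cite{BBQ24} found seven consisting of elements of order $2$. Bobkova and Quigley \cite{BQ24} then found five consisting of \emph{simple $\eta$-torsion} elements, that is, elements annihilated by $\eta$. We reprove the latter result, which is the first assertion of the following theorem.

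\begin{thmx}\label{MT}
Let $m \in \{23, 73, 95, 120, 145\}$ and $k \geq 0$. There is a nonzero element $x \in \pi_{m+192k}S$ such that $\eta x = 0$ and $\h(x) = 0$. It can be chosen to lie outside the image of $J$ and, if $m \neq 95$, to be divisible by $\nu$.
\end{thmx}

For $m \neq 95$ the idea is as follows. The class $\eta_1 \in \tmf_{25}$ lies in the Toda bracket $\langle \eta, \nu, \kappabar \rangle$. Suppose that $z \in \pi_*S$ has Hurewicz image $u\kappabar$. If $\nu z$ were zero, then $\langle \eta, \nu, z\rangle$ would be defined in the sphere, and $u\eta_1$ would lie in the Hurewicz image modulo multiples of $\eta$. For four families of classes $u$ it does not, so we can take $x = \nu z$.

\begin{remark}
The case $m=95$ has a separate proof, Lemma~\ref{lem:count}, which is needed only to avoid the image of $J$. Indeed, the element of order $2$ in the image of $J$ in dimension $95+192k$ is divisible by $2$, hence killed by $\eta$, and $\tmf_{95+192k}=0$. We prove the stronger statement because it is the cokernel of $J$ that matters for the very exotic spheres discussed in \cite{BBQ24, BQ24}.
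\end{remark}

\begin{remark}
The paper \cite{BQ24} contains a second theorem, on $\eta$-torsion lifts of classes that $\tmf$ does detect, and a remark on $K(2)$- and $T(2)$-localization. We do not treat these here.
\end{remark}

\subsection{Comparison with previous work}

Let $C$ be the cofiber of $\eta$ and let $Y = C/2$. The proof in \cite{BQ24} starts from Pham's theorem \cite{Pha23} on the complex $A_1 = Y/v_1$. It then matches the Adams--Novikov computation of $\tmf_*Y$ and its $v_1$-action \cite{BBPX22} with the Adams computation of $\tmf_*C$ \cite[Sec.~12.2]{BR21}, in a table of about ninety classes. We keep the five detecting classes of that proof and its concluding diagram chase (Lemma~\ref{lem:detect}). For $m=95$ we also keep the idea of lifting to $A_1$. We use neither of the two spectral sequence computations: the only chart we read is that of $\tmf_*$ itself.

Carrick and Davies \cite{CD25} detect a much larger collection of families, including some in each of the five congruence classes above. Up to the choice of lifts, our four products $\nu z$ appear in their list, and they trace the families in dimensions $23$ and $120$ back to Hopkins--Mahowald and to \cite{BHHM20}. So the products are not new. Their proof of nonvanishing uses synthetic spectra and the Atkin--Lehner involution on $\mathrm{TMF}_0(3)$, whereas ours uses the bracket above. Like them, we use \cite{BMQ23} to produce lifts as well as to rule them out.

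The bracket for $\eta_1$ and the shuffle by which we verify it are standard; compare \cite[Sec.~8]{Bau08}. A comparison of $\tmf_*Y$ with $K$-theory also appears in \cite[Sec.~2]{BBQ24}, as an aid to reading the charts of \cite{BBPX22}. Here such a comparison, together with a count, replaces those charts.

\section{Methods}

All spectra and groups are $2$-local. We use the cofiber sequences
\begin{gather}
\Sigma S \xra{\eta} S \xra{i} C \xra{p} \Sigma^2 S, \label{eq:C}\\
C \xra{2} C \xra{i'} Y \xra{p'} \Sigma C, \label{eq:Y}\\
\Sigma^2 Y \xra{v} Y \to A_1 \to \Sigma^3 Y, \label{eq:A}
\end{gather}
where $v$ is any one of the $v_1$-self-maps of \cite{DM81}, so that $A_1$ has type $2$. We write $\h\colon \pi_*X \to \tmf_*X$ for the Hurewicz homomorphism of any spectrum $X$, and $\Gamma_* \subset \tmf_*$ for the ideal of elements killed by a power of $c_4$. We quote two theorems.

\begin{thm}[{\cite[Thm.~1.2]{BMQ23}}]\label{thm:BMQ}
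The image of $\h\colon \pi_*S \to \tmf_*$ is the subgroup generated by $\tmf_{\leq 3}$, the classes $c_4^j\eta$ and $c_4^j\eta^2$ for $j \geq 0$, and the groups $\Gamma_n$ with $n \not\equiv 3 \pmod{24}$.
\end{thm}

\begin{thm}[\cite{Pha23}]\label{thm:Pham}
The map $\h\colon \pi_*A_1 \to \tmf_*A_1$ is surjective.
\end{thm}

\subsection{The coefficient ring}

Let $\MF_w$ be the group of integral modular forms of weight $w$. The edge homomorphism $\tmf_{2w} \to \MF_w$ is a rational isomorphism. Let $K = KO[[q]]$, and let $\phi\colon \tmf \to K$ be the ring map given by the Tate curve \cite[App.~A]{HL16}. In degrees divisible by $8$, it sends a class to the $q$-expansion of its modular form.

We need the following facts from the Hopkins--Mahowald computation of $\tmf_*$; see \cite[Sec.~8]{Bau08} and \cite[Ch.~9]{BR21}, or the chart in the introduction of \cite{BMQ23}. As in \cite{BR21}, we write $\eta_1 \in \tmf_{25}$ and $\eta_4 \in \tmf_{97}$ for the classes of order $2$ detected by $\eta\Delta$ and $\eta\Delta^4$ in the elliptic spectral sequence. Throughout, $k \geq 0$ is arbitrary.

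\begin{enumerate}[label=(F\arabic*), ref=(F\arabic*)]
\item\label{F:ker} The kernel of $\phi\colon \tmf_* \to K_*$ is $\Gamma_*$. (After inverting $c_4$, the map $\phi$ becomes the inclusion $KO_*[\Delta/c_4^3] \subset KO_*[[q]]$.) We have $\Gamma_n = 0$ for $n \equiv 25, 96, 97, 98, 122 \pmod{192}$.

\item\label{F:low} In $\tmf_*$ we have $\sigma = 0$, $\kappabar \in \Gamma_{20}$, $\nu\kappabar = 0$ and $\epsilon\kappabar \neq 0$. The group $\tmf_{25}/\eta\,\tmf_{24}$ is generated by $\eta_1$.

\item\label{F:five} The class $\Delta^{8k}t$ is not in $\eta\,\tmf_*$ if $t$ belongs to
\[
T = \{\eta_1,\ \eta_1^3,\ \eta_4,\ \eta_1\eta_4,\ \eta_1^2\eta_4\}.
\]
These five classes have degrees $25$, $75$, $97$, $122$ and $147$. They are detected by $\eta\Delta$, $\eta^3\Delta^3$, $\eta\Delta^4$, $\eta^2\Delta^5$ and $\eta^3\Delta^6$.

\item\label{F:96} Let $n = 96+192k$. The image of $\tmf_n$ in $\MF_{n/2}$ contains $2\MF_{n/2}$, the group $\tmf_{n+3}$ is cyclic, and
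\[
\tmf_{n+2} = \eta\,\tmf_{n+1}, \qquad \Gamma_{n+4} = \eta\,\tmf_{n+3}.
\]
The last equality is the $\eta$-extension from the generator of $\tmf_{99}$ to $\kappabar^5$.
\end{enumerate}

These facts reduce Theorem~\ref{MT} to a lifting problem in $C$.

\begin{lemma}\label{lem:detect}
Let $t \in T$, and suppose that $\alpha \in \pi_*C$ satisfies $\h(\alpha) = i(\Delta^{8k}t)$. Then $x = p(\alpha)$ is nonzero, $\eta x = 0$ and $\h(x) = 0$.
\end{lemma}

\begin{proof}
The two equations hold because $\eta p = 0$ and $pi = 0$. If $x = 0$, then $\alpha = i(s)$ for some $s \in \pi_*S$, and so $\Delta^{8k}t - \h(s)$ lies in $\ker(i) = \eta\,\tmf_*$. Let $d$ be the degree of $s$. Either $d \equiv 3 \pmod{24}$, or $\Gamma_d = 0$ by \ref{F:ker}. In both cases Theorem~\ref{thm:BMQ} gives $\h(s) \in \eta\,\tmf_*$. Hence $\Delta^{8k}t \in \eta\,\tmf_*$, contrary to \ref{F:five}.
\end{proof}

\subsection{Techniques}

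We have two ways of producing $\alpha$. The first handles the four multiples of $\eta_1$ in $T$. Since $\eta\nu = 0$, we may fix $\widehat{\nu} \in \pi_5C$ with $p(\widehat\nu) = \nu$.

\begin{lemma}\label{lem:bracket}
We have $\kappabar \cdot \h(\widehat\nu) = i(\eta_1)$ in $\tmf_{25}C$.
\end{lemma}

\begin{proof}
We use \ref{F:low} throughout. Since $\nu\kappabar = 0$ in $\tmf_*$, we have $\kappabar \cdot \h(\widehat\nu) = i(b)$ for some $b \in \tmf_{25}$. Extend $\nu$ to a map $f\colon \Sigma^3C \to S$. Then $f(\widehat\nu)$ lies in $\langle \nu, \eta, \nu\rangle = \{\epsilon + \eta\sigma\}$ \cite[Ch.~VI]{Tod62}, so applying $f$ gives $\nu b = \epsilon\kappabar \neq 0$. Thus $b$ is not a multiple of $\eta$. It is therefore congruent to $\eta_1$ modulo $\eta\,\tmf_{24}$, and $i(b) = i(\eta_1)$.
\end{proof}

The second handles $\eta_4$.

\begin{lemma}\label{lem:count}
Let $n = 96+192k$. The class $i(\Delta^{8k}\eta_4)$ is in the image of the composite $\tmf_{n+5}A_1 \to \tmf_{n+2}Y \xra{p'} \tmf_{n+1}C$.
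\end{lemma}

\begin{proof}
Put $r = 8k+5$. The group $\MF_{n/2}$ has the basis $c_4^{3(r-1-j)}\Delta^j = q^j + \cdots$ for $0 \leq j < r$. So it has rank $r$, and $q$-expansion is injective on it modulo $2$. The group $\MF_{n/2+2}$ has rank $r-1$, since its weight is $2$ modulo $12$.

Wood's equivalence $KO \wedge C \simeq KU$ shows that $K_*C$ is torsion free. Since $A_1$ is finite and $KO$-acyclic, $v$ acts bijectively on $K_*Y$. For $E = \tmf$ and $E = K$, the sequences \eqref{eq:C} and \eqref{eq:Y} give short exact sequences, compatible with $\phi$,
\begin{gather}
0 \to E_j/\eta E_{j-1} \xra{i} E_jC \xra{p} \ker(\eta \mid E_{j-2}) \to 0, \label{eq:sesC}\\
0 \to (E_jC)/2 \xra{i'} E_jY \xra{p'} \ker(2 \mid E_{j-1}C) \to 0. \label{eq:sesY}
\end{gather}
Let $V \subset \tmf_{n+2}Y$ be the kernel of $p'$, so that $V \cong (\tmf_{n+2}C)/2$.

\smallskip
\emph{Step 1: $V$ has order $2^r$, and $v$ is injective on $V$.}
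For both theories $E_{n+2} = \eta E_{n+1}$, so $p$ identifies $E_{n+2}C$ with $\ker(\eta \mid E_n)$. For $K$ this kernel is $2K_n$. By \ref{F:ker}, $\phi$ is injective in degrees $n$ and $n+1$, so for $\tmf$ the kernel consists of the classes with even $q$-expansion. By \ref{F:96} these form the group $2\MF_{n/2}$. Dividing by $2$, we identify
\[
\phi\colon (\tmf_{n+2}C)/2 \to (K_{n+2}C)/2
\]
with the injection $\MF_{n/2}/2 \to \mathbb{F}_2[[q]]$. Hence $V$ has order $2^r$ and, by \eqref{eq:sesY}, embeds in $K_{n+2}Y$, where $v$ is injective.

\smallskip
\emph{Step 2: $\tmf_{n+4}Y$ has order at most $2^r$.}
By \ref{F:ker}, \ref{F:96} and $K_{n+3}=0$, the map $\phi$ is injective on both ends of \eqref{eq:sesC} for $j = n+4$. So $\tmf_{n+4}C$ embeds in $K_{n+4}C$ and is torsion free. As $\tmf_{n+2}$ is finite, $\tmf_{n+4}C$ is free of the same rank as $\MF_{n/2+2}$, namely $r-1$.

Multiplication by $\eta$ is injective on $K_{n+1}$, and hence on $\tmf_{n+1}$. By \eqref{eq:sesC}, $\tmf_{n+3}C$ is then a quotient of $\tmf_{n+3}$, so it is cyclic. Now \eqref{eq:sesY} bounds the order of $\tmf_{n+4}Y$ by $2^{r-1} \cdot 2$.

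\smallskip
The two steps show that $v\colon V \to \tmf_{n+4}Y$ is onto. Since $2\eta_4 = 0$, there is a class $y \in \tmf_{n+2}Y$ with $p'(y) = i(\Delta^{8k}\eta_4)$. After subtracting an element of $V$, which does not change $p'(y)$, we may assume that $v(y) = 0$. Then $y$ lifts to $\tmf_{n+5}A_1$ by \eqref{eq:A}.
\end{proof}

\section{Summary table}

Table~\ref{Table} assigns to each $m$ the class $t \in T$ of degree $m+2$. When $m \neq 95$ we write $t = u\eta_1$.

\begin{table}[ht]
\caption{The five families}\label{Table}
\begin{tabular}{rllcl}
\toprule
$m$ & $t$ & $u$ & degree of $u\kappabar$ & lifted by \\
\midrule
$23$ & $\eta_1$ & $1$ & $20$ & Lemma~\ref{lem:bracket} \\
$73$ & $\eta_1^3$ & $\eta_1^2$ & $70$ & Lemma~\ref{lem:bracket} \\
$95$ & $\eta_4$ & & & Lemma~\ref{lem:count} \\
$120$ & $\eta_1\eta_4$ & $\eta_4$ & $117$ & Lemma~\ref{lem:bracket} \\
$145$ & $\eta_1^2\eta_4$ & $\eta_1\eta_4$ & $142$ & Lemma~\ref{lem:bracket} \\
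\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{MT}]
Suppose that $m \neq 95$. The class $\Delta^{8k}u\kappabar$ lies in the ideal $\Gamma_*$ because $\kappabar$ does, and its degree is not $3$ modulo $24$. By Theorem~\ref{thm:BMQ} it equals $\h(z)$ for some $z \in \pi_*S$. For any such $z$, Lemma~\ref{lem:bracket} gives
\[
\h(z\widehat\nu) = \Delta^{8k}u\kappabar \cdot \h(\widehat\nu) = i(\Delta^{8k}t).
\]
So Lemma~\ref{lem:detect} applies to $\alpha = z\widehat\nu$, with $x = \pm\nu z$.

Suppose that $m = 95$. By Lemma~\ref{lem:count} and Theorem~\ref{thm:Pham}, some element of $\pi_{101+192k}A_1$ projects to a class $\alpha \in \pi_{97+192k}C$ with $\h(\alpha) = i(\Delta^{8k}\eta_4)$. Again Lemma~\ref{lem:detect} applies.

It remains to see that $x$ is not in the image of $J$. Recall that the image of $J$ injects into $\pi_*L_{K(1)}S$, and that $\pi_jL_{K(1)}S = 0$ for positive $j \equiv 4, 5, 6 \pmod 8$ \cite[Sec.~8]{Rav84}. If $m \neq 95$, the degree of $z$ is of this form, so $z$ and $x$ vanish $K(1)$-locally. If $m = 95$, then $x$ factors through the $K(1)$-acyclic spectrum $\Sigma^{-6}A_1$, and again vanishes $K(1)$-locally. Since $x \neq 0$, it lies outside the image of $J$.
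\end{proof}

\end{document}
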